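\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\Oh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cyc}{\#_{C_4}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\title{Counting 4-Patterns Is Equivalent to Counting 4-Cycles:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An occurrence of a pattern $\sigma$ in a permutation $\pi$ is a subsequence of $\pi$ whose
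elements are ordered like those of $\sigma$. Eight of the 24 patterns of length 4 can be counted
in near-linear time. Dudek and Gawrychowski [ISAAC 2020] proved that counting any of the other
sixteen has the same complexity, up to polylogarithmic factors, as counting 4-cycles in a sparse
graph. Their proof passes through a 4-partite version of the problem, and relies on range
queries, algorithms for shorter patterns, and a case analysis of how an occurrence can be spread
over four quadrants.

We give a short, self-contained proof that needs none of these. To go from patterns to cycles, we
replace comparisons by equalities between binary prefixes. The equalities for each coordinate can
be arranged along two of the three cycles on four elements, so some cycle serves both coordinates.
To go from cycles to patterns, we turn the adjacency matrix into sixteen permutations by breaking
ties, and take one alternating sum of their pattern counts. Neither reduction distinguishes cases
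according to the pattern.
\end{abstract}

\section{Introduction}

A natural way to study a long permutation is through the short ones that it contains. We say that
$\pi$ contains the pattern $\sigma$ when some subsequence of $\pi$ has the same relative order as
$\sigma$. The notion goes back at least to Knuth's description of the permutations that a stack
can sort~\cite{Knuth}, and has since developed a rich theory, which includes the proof of the
Stanley--Wilf conjecture by Marcus and Tardos~\cite{MT}.

For algorithms, it matters whether we want to find one occurrence or count all of them. Finding
one is NP-hard in general~\cite{BBL}, but takes linear time for every fixed pattern~\cite{GM}. For
counting, Berendsohn, Kozma and Marx~\cite{BKM} ruled out time $f(k)\,n^{o(k/\log k)}$ under the
exponential time hypothesis, where $k$ and $n$ are the lengths of $\sigma$ and $\pi$. Attention has
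therefore turned to small $k$, which is also the case needed in statistics. For instance, the
independence test of Bergsma and Dassios~\cite{BD} is a sum of counts of 4-patterns.

Even-Zohar and Leng~\cite{EL} showed how to count all patterns of length at most 3, and eight
patterns of length 4, in $\Ot(n)$ time.\footnote{The notation $\Ot(\cdot)$ suppresses
polylogarithmic factors.} For the other sixteen 4-patterns, called \emph{non-trivial}, their bound
was $\Ot(n^{3/2})$. Dudek and Gawrychowski~\cite{DG} accounted for this gap by proving that
counting a non-trivial pattern is equivalent to counting 4-cycles. Their argument is a chain of
eight lemmas, and in it the 4-cycles appear only after seven other shapes of occurrences have been
dealt with separately. This suggests the following question.

\begin{question}\label{q}
Is there a direct reason why counting 4-patterns is the same problem as counting 4-cycles?
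\end{question}

\subparagraph{Related work.}
The corner trees of~\cite{EL} were generalised by Diehl and Verri~\cite{DV} and by Beniamini and
Lavee~\cite{BL}. The latter count 5-patterns in $\Ot(n^{7/4})$ time, which Ben-Eliezer and
Even~\cite{BE} improved to $\Oh(n^{1.725})$. Patterns of length at most 5 can be counted
approximately in near-linear time~\cite{BMS}. Opler~\cite{Opler} extended the lower bound
of~\cite{BKM} to approximate counting, and also simplified its proof. The equivalence with
4-cycles is quoted throughout this line of work, but we know of no proof of it other than the
original one.

\subparagraph{Counting short cycles in graphs.}
The 4-cycles of a graph with $m$ edges can be counted in $\Oh(m^{1.48})$ time using fast matrix
multiplication~\cite{VWWY}, and a single one can be found in $\Oh(m^{4/3})$ time~\cite{AYZ}. The
second bound has been conjectured to be tight.

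\begin{conjecture}[Dahlgaard, Knudsen and St\"ockel~\cite{DKS}]\label{conj}
Deciding whether a graph with $m$ edges has a 4-cycle is not possible in $\Oh(m^{4/3-\eps})$ time
for any $\eps>0$.
\end{conjecture}

\subparagraph{Our contribution.}
We answer Question~\ref{q} with a new proof of the main theorem of~\cite{DG}. As usual
$\gamma\geq 1$, since the input has to be read.

\begin{theorem}[Dudek and Gawrychowski~\cite{DG}]\label{thm:main}
Let $\sigma$ be any non-trivial 4-pattern. The occurrences of $\sigma$ in a permutation of length
$n$ can be counted in $\Ot(n^\gamma)$ time if and only if the 4-cycles in a graph with $m$ edges
can be counted in $\Ot(m^\gamma)$ time.
\end{theorem}

Figure~\ref{fig:reductions} shows the whole proof. It uses no external result, and no algorithmic
tool beyond sorting. The reduction to cycles works for all 24 patterns and makes $\Oh(\log^{10}n)$
calls on graphs with at most $4n$ edges; we have not tried to optimise the logarithms. The
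reduction to patterns makes 16 calls on permutations of length $8m$. Together with~\cite{VWWY},
they give the two consequences drawn in~\cite{DG}.

\begin{corollary}
Every 4-pattern can be counted in $\Oh(n^{1.48})$ time. If Conjecture~\ref{conj} holds, then no
non-trivial 4-pattern can be counted in $\Oh(n^{4/3-\eps})$ time for any $\eps>0$.
\end{corollary}

\begin{figure}[t]
\centering
\begin{tikzpicture}[every edge/.style={draw,thick,->}]
  \node (P) at (0,0) {4-patterns};
  \node (M) at (5,1.2) {layered multigraphs};
  \node (G) at (10,0) {simple graphs};
  \node (R) at (5,-1.2) {rectangles};
  \path (P) edge node[above left]  {\scriptsize Lemma~\ref{le:pattern-to-cycle}} (M)
        (M) edge node[above right] {\scriptsize Lemma~\ref{le:layered}} (G)
        (G) edge node[below right] {\scriptsize Lemma~\ref{le:cycle-to-pattern}} (R)
        (R) edge node[below left]  {\scriptsize Lemma~\ref{le:rectangles}} (P);
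\end{tikzpicture}
\caption{The proof of Theorem~\ref{thm:main}. Each arrow reduces one counting problem to the next.}
\label{fig:reductions}
\end{figure}

\subparagraph{Overview of the methods.}
An occurrence of a 4-pattern is specified by three inequalities between positions and three
between values. Once we fix the bit that decides each inequality, we are left with conditions on
single points and six equalities between prefixes. If these equalities only compared neighbours in
some cyclic order of the four points, we would be counting 4-cycles. They may in fact involve all
six pairs, as they do for $2413$. Our main observation is that they can always be rewritten to
follow a cycle: of the three cyclic orders, two suit the positions and two suit the values.

Trading an inequality for logarithmically many equalities is a standard device, used for example
for database joins~\cite{TGR,ACKO}. It is also what the minimum base ranges of~\cite{DG} do for a
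4-partite occurrence. The ``two out of three'' step is a form of the familiar fact that a binary
tree with four leaves can be drawn in the plane with two of the three cyclic orders of its leaves
(see~\cite{SS} for such orders). What is new is using it to treat all occurrences alike. The
routine passage from multigraphs to simple graphs follows~\cite{DG}, and we include its proof.

In the other direction we streamline the construction of~\cite{DG}, which is in turn related to
that of~\cite{BKM}. Drawing edges as points, so that cycles become rectangles, and summing over
sixteen perturbations with signs are both ideas from~\cite{DG}. There the sum is applied to
4-partite occurrences of $1324$. A second inclusion--exclusion is then needed to remove the
partition, and a further lemma to reach the other patterns. We observe that the sum can be applied
directly to ordinary counts of any non-trivial pattern, because every set of four points other
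than a rectangle cancels.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and identify a permutation $\pi$ of $[n]$ with the set of points
$S_\pi=\{(i,\pi(i)):i\in[n]\}$. Let $\sigma$ be a 4-pattern, that is, a permutation of $[4]$, and
let $\tau=\sigma^{-1}$. An \emph{occurrence} of $\sigma$ in $\pi$ is a quadruple
$(p_1,p_2,p_3,p_4)$ of points $p_i=(x_i,y_i)\in S_\pi$ such that
\begin{equation}\label{eq:occurrence}
x_1<x_2<x_3<x_4
\qquad\text{and}\qquad
y_{\tau(1)}<y_{\tau(2)}<y_{\tau(3)}<y_{\tau(4)}.
\end{equation}
The number of occurrences is denoted by $\#_\sigma(\pi)$.

\begin{definition}
A 4-pattern $\sigma$ is \emph{non-trivial} if exactly one of $\sigma(1),\sigma(2)$ belongs to
$\{1,2\}$.
\end{definition}

Equivalently, as in~\cite{DG}, a horizontal and a vertical line can put the four points of $\sigma$
into four different quadrants. There are sixteen such patterns: all except $1234$, $1243$, $2134$,
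$2143$, $3412$, $3421$, $4312$ and $4321$.

\subsection{Prefixes}

We view the elements of $[n]$ as strings of $D=\lfloor\log_2 n\rfloor+1$ bits, most significant
first. We write $u\sim_\ell v$ if $u$ and $v$ have the same first $\ell$ bits, and call this a
\emph{prefix equality}. Note that $u\sim_0 v$ always holds. The \emph{depth} of an inequality $u<v$
is the length of the longest common prefix of $u$ and $v$, a number in $\{0,\dots,D-1\}$.

\begin{observation}\label{obs:depth}
The inequality $u<v$ holds and has depth $\ell$ if and only if $u\sim_\ell v$, bit $\ell+1$ of $u$
is $0$, and bit $\ell+1$ of $v$ is $1$.
\end{observation}

\subsection{Counting 4-Cycles}

Graphs are simple, undirected and given as lists of edges. We denote by $\cyc(G)$ the number of
4-cycles in $G$, induced or not. A \emph{layered multigraph} has four disjoint layers of nodes
$V_0,V_1,V_2,V_3$, indexed modulo 4, and possibly parallel edges, each joining some layer $V_t$ to
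$V_{t+1}$. A \emph{layered cycle} is a choice of four edges $v_0v_1,v_1v_2,v_2v_3,v_3v_0$ with
$v_t\in V_t$. Parallel edges are regarded as different, both here and when we count edges.

\begin{lemma}[cf.~\cite{DG}]\label{le:layered}
Counting layered cycles in a layered multigraph with at most $M$ edges reduces in $\Ot(M)$ time to
$\Oh(\log^4M)$ instances of counting 4-cycles in graphs with at most $M$ edges.
\end{lemma}

\begin{proof}
Let $\mu(u,v)$ be the number of edges between $u$ and $v$. We want the sum of
$\prod_t\mu(v_t,v_{t+1})$ over all $(v_0,\dots,v_3)\in V_0\times\dots\times V_3$. Writing each
factor in binary and expanding the product turns this into
\[
\sum_{b\in\{0,\dots,\lfloor\log_2M\rfloor\}^4}2^{b_0+b_1+b_2+b_3}\,\lambda(H_b).
\]
Here $H_b$ is the simple graph that joins $u\in V_t$ to $v\in V_{t+1}$ when $2^{b_t}$ appears in
the binary expansion of $\mu(u,v)$, and $\lambda(H_b)$ is its number of layered cycles. As opposite
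layers are not adjacent, a 4-cycle of $H_b$ is layered exactly when it meets all four layers. By
inclusion--exclusion,
\[
\lambda(H_b)=\sum_{I\subseteq\{0,1,2,3\}}(-1)^{|I|}\,\cyc\Bigl(H_b-\bigcup_{t\in I}V_t\Bigr).
\qedhere
\]
\end{proof}

\section{Counting Patterns}

In this section we reduce counting an arbitrary 4-pattern to counting layered cycles. There are
exactly three undirected 4-cycles on the node set $[4]$, namely $1234$, $1243$ and $1324$. We say
that a system of conditions on strings $z_1,\dots,z_4$ \emph{fits} such a cycle if it is equivalent
to a system of four prefix equalities, one between $z_i$ and $z_j$ for each edge $ij$ of the cycle.
The key point is that a path of prefix equalities can be closed into a cycle in two ways.

\begin{lemma}\label{le:two-of-three}
For any lengths $\ell_1,\ell_2,\ell_3$, the system
\[
z_1\sim_{\ell_1}z_2,\qquad z_2\sim_{\ell_2}z_3,\qquad z_3\sim_{\ell_3}z_4
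\]
fits at least two of the three cycles on $[4]$.
\end{lemma}

\begin{proof}
Adding the void condition $z_4\sim_0z_1$ shows that it fits the cycle $1234$. Now let $\ell_j$ be
the largest of the three lengths. The equality $z_j\sim_{\ell_j}z_{j+1}$ implies that $z_j$ and
$z_{j+1}$ have the same prefixes of all three lengths. So if we keep this equality and exchange
$z_j$ with $z_{j+1}$ in the other two, we get an equivalent system. For $j=1,2,3$, the new system
follows the path $2134$, $1324$, $1243$, respectively, and again a void condition closes the path
into a cycle (see Figure~\ref{fig:swap}). This cycle has the edge $13$ or $24$, so it is not the
cycle $1234$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \pa/\pb/\pc/\pd/\pos/\lab in
  {1/2/3/4/0/{given}, 2/1/3/4/3.2/{$j=1$}, 1/3/2/4/6.4/{$j=2$}, 1/2/4/3/9.6/{$j=3$}} {
  \begin{scope}[shift={(\pos,0)}]
    \node[circle,draw,inner sep=2pt] (n1) at (0,1.3) {1};
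    \node[circle,draw,inner sep=2pt] (n2) at (1.3,1.3) {2};
    \node[circle,draw,inner sep=2pt] (n3) at (1.3,0) {3};
    \node[circle,draw,inner sep=2pt] (n4) at (0,0) {4};
    \draw[thick] (n\pa)--(n\pb) (n\pb)--(n\pc) (n\pc)--(n\pd);
    \draw[dashed] (n\pd)--(n\pa);
    \node at (0.65,-0.7) {\lab};
  \end{scope}
}
\end{tikzpicture}
\caption{Exchanging the ends of the longest equality gives a second cycle. Dashed edges carry the
void condition.}
\label{fig:swap}
\end{figure}

We apply this lemma once to the positions and once to the values. The points of the permutation
then become the edges of a multigraph whose nodes are pairs of prefixes.

\begin{lemma}\label{le:pattern-to-cycle}
For any 4-pattern $\sigma$, counting $\sigma$ in a permutation $\pi$ of length $n$ reduces in
$\Ot(n)$ time to $\Oh(\log^6n)$ instances of counting layered cycles in layered multigraphs with at
most $4n$ edges.
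\end{lemma}

\begin{proof}
We group the occurrences by the depths of the six inequalities in~\eqref{eq:occurrence}, and count
each of the $D^6$ groups separately. Fix the depths $k_1,k_2,k_3$ for the first chain and
$\ell_1,\ell_2,\ell_3$ for the second. By Observation~\ref{obs:depth}, a quadruple
$(p_1,\dots,p_4)$ of points of $S_\pi$ belongs to this group if and only if certain bits of its
coordinates have prescribed values and
\begin{gather}
x_1\sim_{k_1}x_2,\qquad x_2\sim_{k_2}x_3,\qquad x_3\sim_{k_3}x_4,\label{eq:x}\\
y_{\tau(1)}\sim_{\ell_1}y_{\tau(2)},\qquad y_{\tau(2)}\sim_{\ell_2}y_{\tau(3)},\qquad
y_{\tau(3)}\sim_{\ell_3}y_{\tau(4)}.\label{eq:y}
\end{gather}
Every condition on a bit concerns a single point. Together these conditions say that $p_i\in P_i$
for $i\in[4]$, where the sets $P_i\subseteq S_\pi$ are found by scanning $S_\pi$.

By Lemma~\ref{le:two-of-three}, system~\eqref{eq:x} fits two of the three cycles on $[4]$. So does
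system~\eqref{eq:y}, because renaming the indices by $\tau$ only permutes the cycles. Hence
\emph{some cycle $c_0c_1c_2c_3$ is fitted by both systems}. This cycle and the rewritten systems
depend only on $\sigma$ and the six depths.

After the rewriting, the edge $c_{t-1}c_t$ (indices modulo 4) carries one prefix equality between
$x$-coordinates and one between $y$-coordinates. Let $f_t(p)$ be the pair of prefixes of the
coordinates of $p$ that have these two lengths. The group then consists of the quadruples with
\begin{equation}\label{eq:ring}
p_{c_t}\in P_{c_t}\quad\text{and}\quad f_t(p_{c_{t-1}})=f_t(p_{c_t})\qquad\text{for }t=0,1,2,3.
\end{equation}
Let $V_t$ be a separate copy of the set $f_t(S_\pi)$. For every $t$ and every $p\in P_{c_t}$, add
an edge between $f_t(p)\in V_t$ and $f_{t+1}(p)\in V_{t+1}$. Choosing $p_{c_t}\in P_{c_t}$ is the
same as choosing an edge between $V_t$ and $V_{t+1}$, and the equalities in~\eqref{eq:ring} say
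that consecutive chosen edges share their endpoint. So the quadruples in the group correspond
one-to-one to the layered cycles. The multigraph has at most $4n$ edges, and is built in $\Ot(n)$
time by sorting the prefixes.
\end{proof}

\section{Equivalence of Counting Patterns and Cycles}

For the converse we first show how to count rectangles with patterns. Let $Q$ be a finite set of
points with non-zero integer coordinates. A \emph{rectangle} of $Q$ is a subset of the form
$\{-a,c\}\times\{-d,b\}$ with $a,b,c,d>0$, so it has one corner in each quadrant. Let $r(Q)$ be the
number of rectangles.

Points of $Q$ may share a coordinate, so to obtain a permutation we must break ties. We do this
independently in the left, right, bottom and top half-planes. For a vector of signs
$s=(s_L,s_R,s_B,s_T)\in\{-1,+1\}^4$, define two total orders on the points $(x,y)\in Q$:
\begin{itemize}
\item the \emph{horizontal order} sorts by $x$, with ties broken by $s_L\,y$ if $x<0$ and by
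$s_R\,y$ if $x>0$;
\item the \emph{vertical order} sorts by $y$, with ties broken by $s_B\,x$ if $y<0$ and by
$s_T\,x$ if $y>0$.
\end{itemize}
Let $\pi_s$ be the permutation that maps the horizontal rank of each point to its vertical rank,
and let $w(s)=s_Ls_Rs_Bs_T$. Informally, the only sets of four points whose pattern depends on all
four signs are the rectangles, so only they survive an alternating sum.

\begin{lemma}\label{le:rectangles}
For every non-trivial 4-pattern $\sigma$,
\[
r(Q)=\Bigl|\sum_{s\in\{-1,+1\}^4}w(s)\,\#_\sigma(\pi_s)\Bigr|.
\]
\end{lemma}

\begin{proof}
A set $F\subseteq Q$ of four points contributes to the sum the total of $w(s)$ over those $s$ for
which it forms $\sigma$ in $\pi_s$. Suppose that no two points of $F$ share a negative
$x$-coordinate. Then flipping $s_L$ negates $w(s)$ without changing the pattern formed by $F$, so
$F$ contributes $0$. The same argument applies to the other three signs. Thus, if $F$ contributes
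at all, two of its points share a negative $x$-coordinate and the other two share a positive one,
and likewise for $y$. Four distinct points with this property are a rectangle.

Now let $F$ be a rectangle, and let $\rho$ be the pattern it forms in $\pi_s$. The two left corners
come first horizontally and the two bottom corners come first vertically, so $\rho$ is non-trivial.
Moreover, $s$ can be read off from $\rho$:
\begin{align*}
s_L=+1&\iff\rho(1)<\rho(2), & s_B=+1&\iff\rho^{-1}(1)<\rho^{-1}(2),\\
s_R=+1&\iff\rho(3)<\rho(4), & s_T=+1&\iff\rho^{-1}(3)<\rho^{-1}(4).
\end{align*}
Indeed, $s_L=+1$ means that the bottom-left corner precedes the top-left one horizontally, and the
other three cases are symmetric. The sixteen sign vectors therefore give sixteen different
non-trivial patterns, which is all of them. So exactly one vector $s^*$ gives $\sigma$, and by the
displayed rule $s^*$ does not depend on $F$. The sum equals $w(s^*)\,r(Q)$.
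\end{proof}

It remains to place a copy of the adjacency matrix in each quadrant. The rectangles are then the
closed walks of length 4, whose relation to 4-cycles is classical (see e.g.~\cite{AYZ}).

\begin{lemma}\label{le:cycle-to-pattern}
For any non-trivial 4-pattern $\sigma$, counting 4-cycles in a graph $G$ with $m$ edges reduces in
$\Ot(m)$ time to 16 instances of counting $\sigma$ in permutations of length $8m$.
\end{lemma}

\begin{proof}
Name the nodes by positive integers and let
\[
Q=\bigl\{(x,y)\in\ZZ^2:\ |x|\text{ and }|y|\text{ are adjacent in }G\bigr\},
\]
so that $|Q|=8m$. The set $\{-a,c\}\times\{-d,b\}$ is contained in $Q$ exactly when $ab$, $bc$,
$cd$ and $da$ are edges. Hence $r(Q)$ is the number of closed walks $(a,b,c,d)$ in $G$. Every
4-cycle gives 8 such walks, and the remaining walks have $a=c$ or $b=d$. Each of these two
conditions holds for $\sum_v\deg(v)^2$ walks, and both hold for $2m$ walks. Therefore
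\[
8\,\cyc(G)=r(Q)-2\sum_v\deg(v)^2+2m.
\]
We construct the sixteen permutations $\pi_s$ by sorting, and obtain $r(Q)$ from
Lemma~\ref{le:rectangles}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that 4-cycles can be counted in $\Ot(m^\gamma)$ time. By
Lemmas~\ref{le:pattern-to-cycle} and~\ref{le:layered}, we can count $\sigma$ with $\Ot(n)$ work and
$\Oh(\log^{10}n)$ calls on graphs with at most $4n$ edges, which takes $\Ot(n^\gamma)$ time.
Conversely, suppose that $\sigma$ can be counted in $\Ot(n^\gamma)$ time. By
Lemma~\ref{le:cycle-to-pattern}, we can count 4-cycles with $\Ot(m)$ work and 16 calls on
permutations of length $8m$, which takes $\Ot(m^\gamma)$ time.
\end{proof}

\end{document}
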